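\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thrm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Gain}{\mathrm{Gain}}
\newcommand{\Loss}{\mathrm{Loss}}

\title{Innovation Networks at the Critical Threshold:\\ Uniqueness and the Exact Location of Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

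\begin{abstract}
In the innovation game of Dasaratha (2023), firms weigh learning from others against leaking their own ideas. The main theorem of that paper says that the equilibrium network approaches a phase transition: its branching parameter $\lambda$ tends to one as the number of firms $n$ grows. We prove that for $n$ large every investment equilibrium is symmetric, and that all of them have the same level of openness. We then find $\lambda-1$ to leading order, with the constant, for all parameter values. If some links carry only the sender's own idea, then $\lambda-1$ is negative and of order $n^{-1/4}$, so equilibrium lies below the critical window of the random network. If every link carries all that the sender knows, equilibrium lies inside the window. Its distance from the threshold is then of order $n^{-1/3}$, $n^{-1}$ or $n^{-2/3}$ when technologies combine two, three, or more than three ideas, respectively. Exact growth rates for profits and innovation follow.
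\end{abstract}

\section{Introduction}

A firm that lets its employees talk to outsiders learns ideas and also gives ideas away. When many firms make this choice, their decisions determine how far an idea travels, and so how many new combinations of ideas are found. \citet{dasaratha} models the choice as a network-formation game with $n$ firms. Each firm picks a level of openness, links form at random, and a firm profits from each combination of $k$ ideas that includes its own and that no rival knows. A link passes on everything the sender knows with probability $\delta>0$, and otherwise passes on only the sender's own idea.

The main theorem of that paper is that equilibrium is critical. The branching parameter $\lambda$ of the learning network converges to one, the value at which a giant component appears. This leaves two questions open. The first is whether the equilibrium network is unique: the theorem allows many equilibria, including asymmetric ones. The second is how $\lambda$ approaches one. This matters because outcomes are very sensitive to $\lambda$ near the threshold. Convergence to one is consistent with profits that grow arbitrarily slowly in $n$, and also with profits that grow almost as fast as $n^{k-1}$. We answer both questions for all $k\geq2$ and $\delta\in(0,1]$.

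Our first contribution is uniqueness. For $n$ large, all firms take the same action in any investment equilibrium. Their openness is the same in all such equilibria and does not depend on the cost of research. These statements hold exactly at finite $n$.

Our second contribution is to locate this equilibrium. The natural scale for $\lambda-1$ is $n^{-1/3}$, the width of the \emph{critical window} in which the phase transition takes place. When $\delta<1$, equilibrium misses the window: $1-\lambda$ is asymptotic to an explicit multiple of $n^{-1/4}$. The cause is a form of competition that vanishes in the limit, in which a rival obtains a firm's own idea by one route and the remaining ideas by another. When $\delta=1$ this risk adds nothing to the cost of a link, and equilibrium lies in the window. For $k\geq3$ it is much closer to the threshold than the width of the window would suggest.

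As a consequence, profits per firm grow like $n^{(2k-3)/4}$ when $\delta<1$ and like $n^{(2k-3)/3}$ when $\delta=1$. Any fixed friction in passing on second-hand ideas thus lowers profits and innovation by a power of $n$, even though firms respond to the friction by forming more links.

At a technical level, the difficulty is that the marginal benefit and the marginal cost of openness agree to first order whenever $\lambda\to1$, so equilibrium is decided by their small difference. When $\delta=1$ we express this difference exactly through the numbers of vertices and edges in a component of an undirected random graph. When $\delta<1$ we find the limiting distribution of the number of firms through which a leak could reach a competitor.

\subsection{Related Literature}

The model and the criticality theorem are due to \citet{dasaratha}, and we know of no earlier result on uniqueness or on the rate of convergence in this game. We also take two ideas from that paper. One is that a firm's first-order condition counts the links used in a typical technology. The other is that at the threshold a typical technology uses only one link; a related argument is used there to show that best responses are unique near the threshold. Our proof does not assume the criticality theorem.

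The game belongs to the literature on strategic network formation that follows \citet{jw96} and \citet{bg00}. Phase transitions also shape incentives in \citet{gl10} and in the supply networks of \citet{egl22}.

On the mathematical side, the critical window is described by \citet{aldous} for undirected graphs and by \citet{ls09} for directed graphs. We use results of \citet{js07} and \citet{jw18} on the window, the comparison of directed and undirected graphs in \citet{karp}, and a variant of an identity of \citet{rath}. Our counting of trees follows the method of \citet{an84}. Lemma~\ref{lem:epidemic} is a limit theorem for near-critical epidemics of a known kind (see \citealp{ml98} and \citealp{jlwh}), and we include a proof of the version we need.

\section{Model}

We recall the model of \citet{dasaratha} and then write payoffs in a form that is exact for every $\delta$.

\subsection{Basic Setup}

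There are $n$ firms, and the parameters $k\geq2$ and $\delta\in(0,1]$ are fixed. We write $m=k-1$. Firms move simultaneously, and firm $i$ chooses an \textbf{investment} $p_i\in[0,1)$ and an \textbf{openness} $q_i\in[0,1]$. It discovers its idea, also called $i$, with probability $p_i$, at cost $c(p_i)$. The cost function is continuously differentiable, strictly increasing and convex, with $c(0)=0$ and $c(p)\to\infty$ as $p\to1$.

For each ordered pair of distinct firms, a link $j\to i$ is present with probability $q_iq_j$. A present link is \textbf{strong} with probability $\delta$ and \textbf{weak} otherwise. All of these draws are independent. A weak link $j\to i$ gives $i$ the idea of $j$, if it was discovered. A strong link also gives $i$ every idea that $j$ learns. The strong links form what \citet{dasaratha} calls the indirect-learning network.

Say that firm $v$ \textbf{hears} firm $s$ if $v=s$ or there is a directed path from $s$ to $v$ on which every link after the first is strong. Firm $v$ then knows idea $s$ exactly when $v$ hears $s$ and the idea is discovered. A \textbf{technology} is a set of $k$ discovered ideas. Firm $i$ earns $1$ from each technology that contains idea $i$ and is known in full to $i$ and to no other firm. Its payoff $U_i$ is its expected earnings minus $c(p_i)$.

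\subsection{Payoffs}

Fix a firm $i$ and a set $S$ of $m$ other firms. Let $H$ be the event that $i$ hears every member of $S$, and let $\cG$ be the network with $i$ removed. Let $Z$ be the set of firms that hear all of $S$ in $\cG$. These are the potential competitors. Let $B\supseteq Z$ be the set of firms that have a path of strong links to $Z$ in $\cG$.

\begin{lemma}\label{lem:payoff}
With $p_S=\prod_{s\in S}p_s$, we have $U_i=p_i\sum_S p_S\,h_{i,S}(\bq)-c(p_i)$, where
$$h_{i,S}(\bq)=\E[\one_H\Pi],\qquad \Pi=\prod_{j\in B}(1-q_iq_j)\prod_{j\notin B\cup\{i\}}(1-\delta q_iq_j).$$
\end{lemma}

\begin{proof}
If a strong link leaves $i$, its recipient knows all that $i$ knows and $i$ earns nothing. If none does, then no idea passes through $i$, so the other firms that hear all of $S$ are those in $Z$. One of them hears $i$ exactly when $i$ has a link into $B$. Both $H$ and $B$ are independent of the links leaving $i$.
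\end{proof}

\section{Equilibrium}

\subsection{Solution Concept}

\begin{defin}
An \textbf{investment equilibrium} is a pure-strategy Nash equilibrium with $p_i>0$ for all $i$. A sequence of equilibria has \textbf{non-vanishing investment} if $\liminf_n\min_ip_i>0$.
\end{defin}

\begin{defin}
The \textbf{branching parameter} of $\bq$ is $\lambda=\delta\sum_jq_j^2$, the spectral radius of the matrix $(\delta q_iq_j)_{ij}$. A sequence of profiles is \textbf{critical} if $\lambda\to1$.\footnote{At a symmetric profile $\lambda=\delta nq^2$. Using $n-1$ in place of $n$ would lower the constant in case (iii) of Theorem~\ref{thm:main} by one, and would not affect the other cases.}
\end{defin}

Theorem 1 of \citet{dasaratha} states that a symmetric investment equilibrium exists for $n$ large, and that every sequence of investment equilibria is critical.

\subsection{Main Result}

Some of our constants come from the critical window of the Erd\H{o}s--R\'enyi graph. The \emph{surplus} of a connected graph is its number of edges minus its number of vertices plus one. \citet{wright} showed that the number of connected graphs with $y$ labeled vertices and surplus $\ell$ is asymptotic to $w_\ell\,y^{y-2+3\ell/2}$, for explicit constants $w_\ell$. For $\theta\in\mathbb{R}$ and $j\geq2$, put
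$$\Lambda^\theta_\ell(x)=\frac{w_\ell}{\sqrt{2\pi}}\,x^{(3\ell-5)/2}e^{-((x-\theta)^3+\theta^3)/6},\qquad f_j(\theta)=\sum_{\ell\geq0}\int_0^\infty x^j\Lambda_\ell^\theta(x)\,dx.$$
The numbers $f_j(\theta)$ are positive and finite \citep{js07}. We abbreviate $f_j=f_j(0)$, and let $G$ be a standard normal random variable.

\begin{thrm}\label{thm:main}
There are an integer $n_0$ and numbers $q_n$ and $V_n$ for $n\geq n_0$, depending only on $k$ and $\delta$, such that $V_n\to\infty$ and the following hold.

\smallskip\noindent
(a) For $n\geq n_0$, the investment equilibria are exactly the profiles in which all firms take the same action $(p,q_n)$, where $p\in(0,1)$ solves $c'(p)=V_np^{k-1}$. For $n$ large there is a solution with $p>1/2$.

\smallskip\noindent
(b) The equilibrium branching parameter $\lambda_n=\delta nq_n^2$ satisfies:
\begin{enumerate}
\item[(i)] If $\delta<1$, then $n^{1/4}(\lambda_n-1)\to-a$, where $a>0$ is the unique solution of
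\begin{equation}\label{eq:a}
\E\sqrt{1+2G^2/a^4}=1+\frac{\kappa\delta}{1-\delta},\qquad\kappa=\min\{k-1,2\}.
\end{equation}
\item[(ii)] If $\delta=1$ and $k=2$, then $n^{1/3}(\lambda_n-1)\to\theta^*$, where $\theta^*<0$ is the unique solution of $\theta f_2(\theta)=-1/2$.
\item[(iii)] If $\delta=1$ and $k=3$, then $n(\lambda_n-1)\to\dfrac{33-2f_6}{18}<0$.
\item[(iv)] If $\delta=1$ and $k\geq4$, then $n^{2/3}(\lambda_n-1)\to\dfrac{f_{k+2}-2(k-1)f_{k-1}}{3f_k}>0$.
\end{enumerate}
\end{thrm}

By part (a), the only multiplicity left is a one-dimensional coordination problem over investment, which has no effect on the network. In part (b) none of the limits is zero, so all four rates are exact. The proof is in Appendix~\ref{app:main}.

\begin{proof}[Proof Intuition]
Let $x_i$ be the expected number of strong links leaving $i$. Near the threshold, almost all profits come from one fortunate incoming link, so the benefit of openness is nearly linear in $x_i$. Earnings are then nearly proportional to $x_ie^{-x_i}$. The logarithm of this function is strictly concave, and we show that the correction to it barely responds to the action of any one firm. So two firms with different levels of openness cannot both satisfy their first-order conditions.

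Suppose $\delta=1$. The set of firms that $i$ hears is distributed like a component of an undirected random graph. The symmetric first-order condition becomes an exact statement about this component:
$$(n-1)q^2=\text{average of }\ \frac{\text{number of edges}}{\text{number of vertices}},$$
where components are weighted by the number of technologies they yield. Trees pull the average below one, and components with several cycles push it above one. For $k=2$ the small trees dominate. For $k\geq4$ the cycles dominate, and a component of size $n^{2/3}$ has only a few of them. For $k=3$ the two effects cancel to leading order.

Suppose $\delta<1$ and $\lambda=1-\eps$. If weak outgoing links were harmless, the elasticity of earnings with respect to openness would be about $\kappa\eps$. But the ideas that $i$ uses in a typical technology come together on the order of $\eps^{-1}$ steps before they reach $i$. The set $Z$ of firms downstream of that point has size of order $\eps^{-2}$, and the set $B$ of firms upstream of $Z$ has size of order $\eps^{-3}$. A weak link lands in $B$ with probability of order $\eps^{-3}/n$. This balances $\kappa\eps$ when $\eps$ is of order $n^{-1/4}$.
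\end{proof}

\subsection{Discovery Rate and Policy Implications}

The \textbf{discovery rate} $D$ is the expected fraction of the $\binom nk$ potential technologies that are known in full to a firm whose idea they contain. \citet{dasaratha} shows that $D\to0$ at equilibrium. Theorem~\ref{thm:main} gives the rate. Put $\theta_2=\theta^*$ and $\theta_k=0$ for $k\geq3$, and let $(-1)!!=1$.

\begin{cor}\label{cor:rates}
Along any sequence of equilibria with non-vanishing investment,
\begin{align*}
U_i&\sim\frac{(2k-5)!!}{e\,(k-1)!\,\delta^{k-1}a^{2k-3}}\;n^{(2k-3)/4},& D&=\Theta(n^{-(2k-1)/4})&&\text{if }\delta<1,\\
U_i&\sim\frac{f_k(\theta_k)}{e\,(k-1)!}\;n^{(2k-3)/3},& D&=\Theta(n^{-k/3})&&\text{if }\delta=1.
\end{align*}
\end{cor}

\citet{dasaratha} also shows that raising all firms' openness by a fixed percentage brings unboundedly large gains. We can now say how small an effective intervention can be.

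\begin{cor}\label{cor:policy}
Start from a sequence of equilibria with non-vanishing investment, hold investment fixed, and let $\tau>0$.

(i) If $\delta<1$ and all openness levels are multiplied by $1+\tau n^{-1/4}$, then the ratio of new to old payoffs tends to $(1-2\tau/a)^{-(2k-3)}$ if $\tau<a/2$, and to infinity otherwise.

(ii) If $\delta=1$ and all openness levels are multiplied by $1+\tau n^{-1/3}$, then the ratio tends to $f_k(\theta_k+2\tau)/f_k(\theta_k)$.
\end{cor}

\section{Conclusion}

In large markets the innovation game has a single equilibrium level of openness, and its position relative to the phase transition can be computed. Effects that vanish in the limit decide this position, and with it the growth rate of profits. We have held $k$ and $\delta$ fixed and have not tried to estimate $n_0$. It would be natural to let $\delta$ tend to zero or one with $n$, or to ask the same questions about the versions of the game with heterogeneous firms.

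\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Section~\ref{app:prelim} gives estimates for general profiles. Section~\ref{app:sym} solves the first-order condition among symmetric profiles. Section~\ref{app:arb} shows that there are no other investment equilibria and that the solution is an equilibrium.

We write $C$ for positive constants that do not depend on $n$ and may change from line to line. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-j})$ for every $j$. Russo's formula and the Harris and van den Berg--Kesten inequalities can be found in \citet[Chapter 2]{grimmett}.

\subsection{Preliminary Lemmas}\label{app:prelim}

Call a sequence of profiles \textbf{regular} if $C^{-1}\leq\sqrt n\,q_j\leq C$ for all $j$. We fix $i$ and $S$ and often drop these subscripts. They may depend on $n$, so our estimates are uniform in them.

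For a set $U$ of firms, let $\Out(U)\supseteq U$ be the set reached from $U$ by strong paths, and let $\In(U)\supseteq U$ be the set with strong paths to $U$. Each has the law of the union of the components meeting $U$ in the undirected graph with edge probabilities $\delta q_jq_{j'}$. This is because a search from $U$ tests each pair in at most one direction \citep{karp}. We sometimes generate the network in \emph{two layers}: strong links with probability $\delta q_jq_{j'}$ and, independently, weak links with probability $(1-\delta)q_jq_{j'}/(1-\delta q_jq_{j'})$. A weak link parallel to a strong one has no effect.

Let $O_s$ be the set of firms that hear $s$ in $\cG$, and let $O=\bigcup_{s\in S}O_s$. Let $\pi=\pi_{i,S}=\P[H]$. On $H$, call a link into $i$ \textbf{pivotal} if deleting it destroys $H$. Let $\nu$ be the number of pivotal links, with $\nu=0$ off $H$.

By a \textbf{tree} we mean a tree of potential links that is directed toward the root $i$, contains $S$, and has all its leaves in $S$. It is \textbf{open} if its links are present and those that do not start at a leaf are strong. The event $H$ occurs if and only if some tree is open. To find one on $H$, take a spanning tree of $\In(\{i\})$ made of strong links, attach each remaining member of $S$ by one link, and keep the paths from $S$. A tree has at most $m$ links into any vertex and at most one link out. Every open tree contains every pivotal link, so $\nu\leq m$.

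\begin{lemma}\label{lem:pivotal}
For any profile $\bq$:
\begin{enumerate}
\item[(i)] $q_i\,\partial\P[H\mid\cG]/\partial q_i=\E[\nu\mid\cG]$.
\item[(ii)] $\P[H,\nu=0\mid\cG]\leq\P[H\mid\cG]\cdot q_i\sum_{j\in O}q_j$.
\item[(iii)] $\P[\nu\geq2]\leq\sum_{\emptyset\neq S'\subsetneq S}\pi_{i,S'}\,\pi_{i,S\setminus S'}$.
\item[(iv)] Multiplying one coordinate $q_v$ by $t\geq1$ multiplies $\pi$ by a factor in $[1,t^k]$. If $v=i$, the same holds for $\P[H\mid\cG]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is Russo's formula, applied after conditioning on which links would be strong if present.

(ii) Given $\cG$, only the links from $O$ to $i$ matter. Reveal them in a fixed order, and stop when those revealed suffice for $H$. If none of the remaining ones is present, then the last link revealed is pivotal.

(iii) Suppose $\nu\geq2$ and take a pivotal link $b$. Let $S'\neq\emptyset$ be the set of members of $S$ that $i$ does not hear without $b$. Since there is a second pivotal link, $S'\neq S$. Choose paths through which $i$ hears $S'$, which all end with $b$, and paths avoiding $b$ through which $i$ hears $S\setminus S'$. The two families share no link, since otherwise we could switch paths after the shared link and hear a member of $S'$ without $b$. Now apply the van den Berg--Kesten inequality.

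(iv) Start from the network with $tq_v$ and keep each link at $v$ with probability $1/t$. This gives the network with $q_v$, and an open tree survives with probability at least $t^{-k}$.
\end{proof}

Let $\psi=\psi_{i,S}=q_i\,\partial\log h/\partial q_i$, and let $x_i=\delta q_i\sum_{j\neq i}q_j$. By Lemma~\ref{lem:pivotal}(i), if all $q_iq_j<1$ then
\begin{equation}\label{eq:foc}
q_i\frac{\partial h}{\partial q_i}=\E[\one_H\Pi\,(\nu-\Gamma)],\qquad\Gamma=\sum_{j\in B}\frac{q_iq_j}{1-q_iq_j}+\sum_{j\notin B\cup\{i\}}\frac{\delta q_iq_j}{1-\delta q_iq_j}.
\end{equation}

\begin{lemma}\label{lem:regular}
Suppose $q_i$ maximizes $\sum_Sp_Sh_{i,S}$ and the maximum is positive. Then $d=q_i\sum_{j\neq i}q_j$ is at most $2k/\delta$, and either $d>1/4$ or $q_i=1$. Consequently, every sequence of investment equilibria is regular.
\end{lemma}

\begin{proof}
Halving $q_i$ divides $\P[H\mid\cG]$ by at most $2^k$. It multiplies $\Pi$ by at least $e^{\delta d/2}$, because $1-t/2\geq(1-t)e^{t/2}$ on $[0,1]$. So $e^{\delta d/2}\leq2^k$. If $d\leq1/4$, then $\Gamma\leq1/3$, while $\E[\nu\mid\cG]\geq\frac34\P[H\mid\cG]$ by Lemma~\ref{lem:pivotal}(ii). By \eqref{eq:foc} the objective then has positive derivative, so $q_i=1$.

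At an investment equilibrium the hypothesis holds for every $i$, since $c(p_i)>0$. With $Q=\sum_jq_j$, we get $q_iQ\geq1/4$ for all $i$, and so $Q^2\geq n/4$. For $n\geq16$ this gives $Q-q_i\geq Q/2$, hence $q_iQ\leq4k/\delta$ and $Q^2\leq4kn/\delta$. So every $q_i$ is of order $n^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:tail}
Along a regular sequence there is $C$ such that, for every nonempty set $U$ and every $y\geq C(\sqrt{n|U|}+n(\lambda-1)_+)$,
$$\P[|\Out(U)|\geq y]=\P[|\In(U)|\geq y]\leq e^{-y^3/(Cn^2)}.$$
If $\limsup\lambda\leq1$, then for each $\eta>0$ we have $|O|+|B|\leq\eta n$ w.o.p.
\end{lemma}

\begin{proof}
We may take $y\leq n$ to be an integer. Give firm $j$ the weight $u_j=\sqrt n\,q_j$. At step $r$ of a search from $U$, take a reached but unexplored firm $v_r$ and reveal its strong links to unreached firms. Let $Y_r$ be the total weight of the firms found. At least $r$ firms have been reached before this step, so for $0\leq t\leq1$,
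$$\log\E[e^{tY_r}\mid\text{past}]\leq\frac{\delta u_{v_r}}n\sum_{j\text{ unreached}}u_j(e^{tu_j}-1)\leq u_{v_r}\Big(t\lambda-\frac{tr}{Cn}+Ct^2\Big).$$
If $|\Out(U)|\geq y$, the search lasts $y$ steps and $\sum_{r\leq y}(Y_r-u_{v_r})\geq-\sum_{j\in U}u_j$. By the exponential supermartingale inequality, for some $C_1\geq1$ this has probability at most
$$\exp\Big(C_1t|U|+C_1ty(\lambda-1)_++C_1t^2y-\frac{ty^2}{C_1n}\Big).$$
Taking $t=y/(4C_1^2n)$ gives the first claim.

Suppose $\limsup\lambda\leq1$. By a union bound, for each $\eta>0$ there is $\eta'>0$ such that w.o.p.\ every set $U$ with $|U|\leq\eta'n$ has $|\Out(U)|,|\In(U)|\leq\eta n$. The set $U$ consisting of $S$ and its out-neighbors has size at most $\sqrt n$ w.o.p. Since $O\subseteq\Out(U)$ and $B\subseteq\In(O)$, two applications give the second claim.
\end{proof}

The next lemma makes precise the approximation of earnings by a multiple of $x_ie^{-x_i}$.

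\begin{lemma}\label{lem:linear}
Consider a regular sequence, and put $R=R_{i,S}=\psi-(1-x_i)$.
\begin{enumerate}
\item[(i)] If $\limsup\lambda\leq1$, then $R\geq-o(1)$ and $h\sim e^{-x_i}\pi$.
\item[(ii)] If $\liminf\lambda\geq1$, then $R\leq o(1)$ and $n^m\pi\to\infty$.
\item[(iii)] If $\lambda\to1$, then $\partial R/\partial q_v=o(\sqrt n)$, uniformly over all firms $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By regularity, $\Pi\geq1/C$, $\pi\geq n^{-m}/C$ and $x_i\leq\Gamma\leq x_i+C(1+|B|)/n$. Also $\log\Pi=-x_i+O((1+|B|)/n)$.

(i) When $|O|+|B|\leq\eta n$, Lemma~\ref{lem:pivotal}(ii) gives $\E[\nu\mid\cG]\geq(1-C\eta)\P[H\mid\cG]$. By Lemma~\ref{lem:tail}, the opposite event has probability $o(h)$. Both claims follow from \eqref{eq:foc} and the bounds above, since $\eta$ is arbitrary.

(ii) By \eqref{eq:foc}, $R\leq C\,\P[\nu\geq2]/\pi$. Passing to a subsequence, assume that $\lambda$, $u_i$ and the empirical distribution of the weights $u_j=\sqrt n\,q_j$ converge.

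\textbf{Critical Case}: Suppose $\lambda\to1$. The size of $\In(\{i\})$ converges in distribution to the total size of a branching process whose offspring law, after the root, is mixed Poisson with mean one. This total is finite almost surely and has infinite mean. Let $N$ be the number of other firms that $i$ hears. Then $N\geq|\In(\{i\})|-1$, and given the strong links $N$ has mean at most $C|\In(\{i\})|$. So $N$ is tight and $\E N\to\infty$. For $1\leq j<m$ and any fixed $y$, H\"older's inequality gives
$$\E N^j\leq y^j+(\E N^m)^{j/m}\,\P[N>y]^{1-j/m},$$
and hence $\E N^j=o((\E N^m)^{j/m})$. By Lemma~\ref{lem:pivotal}(iv) and relabeling, the numbers $\pi_{i,S'}$ with $|S'|=j\leq m$ are within constant factors of each other. Their sum is $\E\binom Nj$, so each is of order $n^{-j}\E N^j$. Therefore $n^m\pi\to\infty$, and Lemma~\ref{lem:pivotal}(iii) gives $\P[\nu\geq2]=o(\pi)$.

\textbf{Supercritical Case}: Suppose $\lim\lambda>1$. By \citet[Section 3]{bjr}, the undirected graph has one component of size $\alpha n+o_P(n)$, where $\alpha>0$, and the next largest has size $o_P(n)$. This remains true after deleting one or two vertices. Any two given vertices both attach to the large component with probability bounded below, so Harris's inequality gives $\pi\geq1/C$.

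For any set $U$ of bounded size, $|\Out(U)|$ is within $o_P(n)$ of $0$ or $\alpha n$. Using two layers, the same holds for $|O_s|$, $|O_{s'}|$ and $|O_s\cup O_{s'}|$. Hence
$$\min\{|O_s\setminus O_{s'}|,\,|O_{s'}\setminus O_s|\}=o_P(n).$$
If $\nu\geq2$, then either there is a link from $S$ to $i$, or for some $s,s'\in S$ there are links to $i$ from both $O_s\setminus O_{s'}$ and $O_{s'}\setminus O_s$. So $\P[\nu\geq2]\to0$.

(iii) We first bound derivatives with respect to $u_i$ and $u_v$. Let $L$ be the number of links that touch $i$ or $v$. The log-probability of any realization of the network has partial derivatives of orders one to three that are $O(1+L)$. Since $h$ is the probability of an event contained in $H$, its partial derivatives of these orders are at most $C\,\E[\one_H2^L]$ in absolute value. Doubling $q_i$ and $q_v$ multiplies the probability of any realization by at least $2^L/C$. So $\E[\one_H2^L]\leq C\pi\leq Ch$ by Lemma~\ref{lem:pivotal}(iv).

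It follows that $|\partial^2R/\partial u_v^2|\leq C$, and so for fixed $t\in(0,1)$,
$$\Big|\frac{\partial R}{\partial u_v}\Big|\leq\frac{|R(u_v+t)|+|R(u_v)|}t+Ct.$$
The shifted sequence is also regular and critical, so the first term vanishes by (i) and (ii). Now let $t\to0$.
\end{proof}

\subsection{Symmetric Investment Equilibria}\label{app:sym}

In this section all firms have the same openness $q$. We write $\rho=\delta q^2=\lambda/n$ and $\eps=1-\lambda$, and view $\psi$ as a rational function of $\lambda$. A \textbf{root sequence} is a sequence $\lambda_n\to1$, defined for infinitely many $n$, with $\psi(\lambda_n)=0$. By Lemma~\ref{lem:linear}, for each $\eta\in(0,1)$ we have $\psi(1-\eta)>0>\psi(1+\eta)$ for $n$ large. So there is a root sequence defined for all large $n$.

\begin{proposition}\label{prop:root}
Every root sequence satisfies part (b) of Theorem~\ref{thm:main}, and $\psi'(\lambda_n)<0$ for $n$ large.
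\end{proposition}

Two consecutive zeros of $\psi$ cannot both have negative derivative. So the proposition implies that any two root sequences agree for $n$ large.

We assume $\lambda\to1$ for the rest of the section. We split the first-order condition into two terms, estimate them above and below the critical window, and then treat $\delta=1$ and $\delta<1$ in turn. Put
$$\beta=\frac{1-\delta}\delta,\qquad\bar\lambda=\frac{(n-1)\rho}{1-\rho}=1-\frac\eps{1-\rho},\qquad\xi=\frac{1-q^2}{1-\rho},\qquad\gamma=\frac{\beta\rho}{(1-q^2)(1-\rho)}.$$
Then $\Pi=(1-\rho)^{n-1}\xi^{|B|}$, $\Gamma=\bar\lambda+\gamma|B|$ and $0\leq1-\xi^{|B|}\leq\gamma|B|$. By \eqref{eq:foc}, $\psi$ is a smooth positive multiple of
$$\Psi=\E\big[\one_H(\nu-\bar\lambda-\gamma|B|)\xi^{|B|}\big]=\Gain-\Loss,$$
where, with $\Delta=(\nu-\bar\lambda-\gamma|B|)(1-\xi^{|B|})$,
\begin{align}
\Gain&=\E[\one_H(\nu-\bar\lambda)]=\frac{\eps\pi}{1-\rho}+\E(\nu-1)_+-\P[H,\nu=0],\label{eq:gain}\\
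\Loss&=\gamma\,\E[\one_H|B|]+\E[\one_H\Delta].\notag
\end{align}
If $\delta=1$ then $\Loss=0$. In general,
\begin{equation}\label{eq:loss}
(1-o(1))\,\gamma\,\E[\one_H|B|]\leq\Loss\leq C\gamma\,\E[\one_H|B|].
\end{equation}
The upper bound holds because $\nu\leq m$. For the lower bound, when $|O|+|B|\leq\eta n$, Lemma~\ref{lem:pivotal}(ii) gives $\E[\one_H\Delta\mid\cG]\geq-(C\eta+o(1))\gamma|B|\,\P[H\mid\cG]$. The opposite event is negligible by Lemma~\ref{lem:tail}, since $\E[\one_H|B|]\geq n^{-k}/C$.

\medskip
\textbf{The Undirected Graph}: Let $M$ and $\sigma$ be the size and surplus of the component of $i$ in the Erd\H{o}s--R\'enyi graph with $n$ vertices and edge probability $\rho$. Let $\chi=\E M$. We use the following known results.
\begin{enumerate}
\item[(R1)] $\E M^j\leq(2j-3)!!\,\chi^{2j-1}$ for $j\geq1$, and $0\leq d\chi/d\lambda\leq\chi^2/(1-\rho)$ (\citealp{an84}; see \citealp[Section 2]{jw18}).
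\item[(R2)] If $\lambda\leq1+t$ and $nt^3\geq1$, then $\chi\leq Cnt^2$. If $n^{1/3}(\lambda-1)\to\theta$, then $\chi\sim f_2(\theta)n^{1/3}$ \citep[Theorems 2.2 and 1.3]{jw18}.
\item[(R3)] There are at most $(C/\ell)^{\ell/2}y^{y-2+3\ell/2}$ connected graphs with $y$ labeled vertices and surplus $\ell\geq1$ \citep[Theorem V.20]{bollobas}.
\item[(R4)] If $\lambda=1+\theta n^{-1/3}$, then for fixed $\ell$ and any compact interval $I\subset(0,\infty)$,
$$n^{1/3}\,\P[n^{-2/3}M\in I,\ \sigma=\ell]\to\int_Ix\Lambda_\ell^\theta(x)\,dx.$$
Moreover, $f_3(\theta)=2+2\theta f_2(\theta)$ \citep[Section 4]{js07}.
\end{enumerate}
Given $M$, the probability that $\sigma=\ell$ is proportional to $(\rho/(1-\rho))^\ell$ times the number of connected graphs with surplus $\ell$. So (R3) and Cayley's formula give $\E[e^\sigma\mid M]\leq Ce^{CM^3/n^2}$. Hence, for each $j$,
\begin{equation}\label{eq:surplus}
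\E[(1+\sigma)^j\mid M]\leq C(1+M^3/n^2)^j.
\end{equation}

For any function $g$ of $M$, define
$$\Phi(g)=\E\Big[g\cdot\Big(\eps+\rho+\frac{\sigma-1}M\Big)\Big].$$
Let $\E_z$ denote expectation when the edges at $i$ have probability $z$ and the other edges have probability $\rho$.

\begin{lemma}\label{lem:identity}
For any $g$, we have $\big(z\frac{\partial}{\partial z}-\bar\lambda\big)\E_z[g]\,\big|_{z=\rho}=2\Phi(g)/(1-\rho)$.
\end{lemma}

\begin{proof}
Differentiating the binomial law of the degree of $i$ shows that the left side is $\E[g\cdot(\deg i-2(n-1)\rho)]/(1-\rho)$. Given the vertex set of the component and its surplus, the component is a uniform connected graph with $M-1+\sigma$ edges. So $\deg i$ has conditional mean $2(M-1+\sigma)/M$. Finally, $1-(n-1)\rho=\eps+\rho$.
\end{proof}

Let $g_S(y)$ be the probability of $H$ given $|\In(\{i\})|=y$. Under this conditioning $\In(\{i\})$ is a uniform set containing $i$, and each member of $S$ outside it needs a weak link into it. So
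\begin{equation}\label{eq:g}
\pi=\E[g_S(M)],\qquad\binom{y-1}m\Big/\binom{n-1}m\leq g_S(y)\leq C(y/n)^m,
\end{equation}
with equality in the lower bound when $\delta=1$. The same bounds apply to smaller sets than $S$, with their size in place of $m$.

Now use two layers, and give the strong links into $i$ probability $z$. This does not change $g_S$. By Russo's formula, $z\,\partial\E_z[g_S]/\partial z$ is the expected number of strong links into $i$ whose removal from the strong layer destroys $H$. The count $\nu$ exceeds this number by at most the number of weak links from $S$ to $i$. A weak link $s\to i$ is independent of whether $i$ hears $S\setminus\{s\}$. Therefore
\begin{equation}\label{eq:gainphi}
\Gain\leq\frac{2\Phi(g_S)}{1-\rho}+Cn^{-m}\,\E M^{m-1},\qquad\text{and}\qquad\Gain=\frac{2\Phi(g_S)}{1-\rho}\ \text{ if }\delta=1.
\end{equation}

\medskip
\textbf{Above the Window}: Suppose $n^{1/3}(\lambda-1)\to\infty$. By (R2) and monotonicity, $\chi\geq n^{1/3}/C$. Since $\chi\,\E M^{m-1}\leq\E M^m$, it follows from \eqref{eq:g} that $n^{-m}\E M^{m-1}$ and $\E[g_S/M]$ are $O(n^{-1/3}\pi)$. By Lemma~\ref{lem:tail}, $M\leq Cn(\lambda-1)+n^{2/3}\log n$ w.o.p. So \eqref{eq:surplus} gives
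$$\E[g_S\,\sigma/M]\leq C\,\E\big[g_S\cdot(1/M+M^2/n^2)\big]\leq C\big(n^{-1/3}+(\lambda-1)^2\big)\pi.$$
By \eqref{eq:gainphi}, $\Gain\leq-(2-o(1))(\lambda-1)\pi$. With \eqref{eq:loss}, this shows that
\begin{equation}\label{eq:above}
\Psi<0\text{ for $n$ large whenever }n^{1/3}(\lambda-1)\to\infty.
\end{equation}

\medskip
\textbf{Below the Window}: The next two lemmas assume that $\eps\to0$ and $n\eps^3\to\infty$.

\begin{lemma}\label{lem:epidemic}
Consider a random directed graph with link probability $(1-\eps)/n$, with $r$ initial vertices and $n'\leq n$ other vertices. Let $Y$ be the number of vertices reached from the initial ones, including themselves.
\begin{enumerate}
\item[(i)] $\P[Y>t]\leq e^{-\eps^2t/C}$ for integers $t\geq2r/\eps$. So $\E Y^j\leq C(r/\eps+\eps^{-2})^j$ for each $j$.
\item[(ii)] If $n-n'=o(\eps n)$ and $\eps r\to x\in(0,\infty)$, then $\E e^{-t\eps^2Y}\to e^{-x(\sqrt{1+2t}-1)}$ for $t\geq0$.
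\item[(iii)] If $n-n'=o(\eps n)$, $\eps r\to\infty$ and $r=o(n)$, then $Y=(1+o_P(1))\,n\big(\sqrt{\eps^2+2r/n}-\eps\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Explore one vertex at each step. Then $Y$ has the law of the first zero of $r+N_t-t$, where $N_t$ counts how many of $n'$ independent geometric variables with parameter $\rho$ are at most $t$. The variable $N_t$ is binomial with mean at most $(1-\eps)t$, so (i) is Chernoff's bound.

In (ii), for $t=O(\eps^{-2})$ the increments of $N_t-t$ are shifted binomials with conditional mean $-(1+o_P(1))\eps$, conditional variance $1+o_P(1)$ and bounded fourth moments. Scale time by $\eps^2$ and space by $\eps$. By the martingale central limit theorem, $r+N_t-t$ converges to a Brownian motion with drift $-1$ started at $x$. The hitting times of zero converge, and the limit has the stated Laplace transform.

In (iii), the claimed value $t^*$ solves $\eps t+t^2/(2n)=r$. It satisfies $t^*=o(n)$ and $t^*\leq r/\eps$. Uniformly for $t\leq2t^*$,
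$$\E N_t-t=n'(1-(1-\rho)^t)-t=-(1+o(1))\Big(\eps t+\frac{t^2}{2n}\Big).$$
Doob's inequality for the martingale $(N_t-\E N_t)/(1-\rho)^t$ bounds the fluctuations on this range by $O_P(\sqrt{r/\eps})=o_P(r)$. So the first zero is at $(1+o_P(1))t^*$.
\end{proof}

\begin{lemma}\label{lem:trees}
Let $F=1+\eps^2|O|$.
\begin{enumerate}
\item[(i)] $\pi\sim(2m-3)!!\,(\delta n)^{-m}\eps^{1-2m}$ and $\E(\nu-1)_+=(\kappa-1+o(1))\eps\pi$.
\item[(ii)] For each $j$, $\E[\one_HF^j]\leq C\pi$ and $\E[\one_H\one_{\nu\neq1}F^j]\leq C\eps\pi$. Also $\P[H,\nu=0]=o(\eps\pi)$.
\item[(iii)] Conditional on $H$, $\eps^2|B\cap O|$ converges in distribution to $G^2$.
\end{enumerate}
In particular, $\Gain\sim\kappa\eps\pi$.
\end{lemma}

\begin{proof}
\emph{Counting trees.} The \emph{shape} of a tree $T$ is obtained by suppressing the vertices outside $S\cup\{i\}$ that have one incoming link, and forgetting the labels of the other vertices outside $S\cup\{i\}$. Suppose a shape has $b$ unlabeled vertices, $l$ leaves and root degree $d$. It has $m+b$ edges, and summing in-degrees gives $m+b\geq d+2b+(m-l)$. So $b\leq l-d\leq m-d$. Call a shape \emph{binary} if $b=m-d$. This means that $S$ is the set of leaves and every unlabeled vertex has two incoming edges. There are $(2m-3)!!$ binary shapes with $d=1$ and, if $m\geq2$, the same number with $d=2$.

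Fix a shape and the number of suppressed vertices on each edge, with total $J$. There are $(n-k)(n-k-1)\cdots(n-k-b-J+1)$ such trees, and each is open with probability $\delta^{-l}\rho^{m+b+J}$. Their total probability is at most $\delta^{-l}n^{-m}\lambda^J$, and is asymptotic to this when $J=O(1/\eps)$. Hence
\begin{equation}\label{eq:shape}
\sum_{T\text{ of this shape}}\P[T\text{ open}]\sim\delta^{-l}n^{-m}\eps^{-(m+b)}.
\end{equation}
Choose $T$ of this shape with probability proportional to $\P[T\text{ open}]$. Then the edge lengths, multiplied by $\eps$, converge to independent standard exponential variables. If $|T|$ is the number of vertices, then $\eps|T|$ has bounded moments.

\emph{The open tree is usually unique.} Condition on $T$ being open. The other links keep their original law. A \emph{side path} is a nonempty walk on present links not in $T$ that starts in $T\setminus\{i\}$ and whose intermediate vertices are distinct and outside $T$. We require its links to be strong, except that the first may be weak if it starts in $S$. A side path is \emph{closed} if it ends in $T$ or at one of its own intermediate vertices. The expected number of closed side paths is at most
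$$\sum_{j\geq1}|T|\,n^{j-1}(|T|+j)\,\rho^j/\delta=O_P\big(1/(n\eps^3)\big).$$
So with probability $1-o(1)$ there are none. In that case every path through which a vertex of $T$ hears a member of $S$, without passing through $i$, lies in $T$. Thus $T$ is the only open tree, and $\nu=d$.

The sum of \eqref{eq:shape} over all shapes is dominated by the binary shapes with $d=1$. Since $T$ is usually the only open tree, this sum is asymptotic to $\pi$. For the same reason, the law of the network given $H$ is within $o(1)$ in total variation of the law obtained by choosing a binary tree with $d=1$ as above and conditioning it to be open. Next, $(\nu-1)_+$ is at most the sum of $d-1$ over open trees, with equality when there is only one open tree. The mean of this sum is zero if $m=1$, and is dominated by the binary shapes with $d=2$ otherwise. This proves (i).

\emph{Moments.} Given that $T$ is open, $O$ is reached by strong paths from $T\setminus\{i\}$ and the weak out-neighbors of $S$. The number of these neighbors has bounded moments. So Lemma~\ref{lem:epidemic}(i) gives $\E[F^j\mid T\text{ open}]\leq C(1+\eps|T|)^j$. Summing over all trees gives $\E[\one_HF^j]\leq C\pi$, and summing over trees with $d\geq2$ gives $\E[\one_{\nu\geq2}F^j]\leq C\eps\pi$. By Lemma~\ref{lem:pivotal}(ii),
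$$\E[\one_H\one_{\nu=0}F^j]\leq q^2\,\E[\one_H|O|F^j]\leq C\pi/(n\eps^2)=o(\eps\pi).$$
This proves (ii). The claim about $\Gain$ follows from \eqref{eq:gain}.

\emph{The competitors.} Take a random binary tree with $d=1$, conditioned to be open. Its \emph{trunk} is the set of vertices other than $i$ that lie on all $m$ paths from $S$. Let $Z_0$ consist of the trunk and the vertices outside $T$ reached by side paths from the trunk. Then $Z_0\subseteq Z\subseteq B\cap O$. The size of the trunk, multiplied by $\eps$, converges to a standard exponential variable. So Lemma~\ref{lem:epidemic}(ii) gives
$$\E e^{-t\eps^2|Z_0|}\to\int_0^\infty e^{-x\sqrt{1+2t}}\,dx=(1+2t)^{-1/2}=\E e^{-tG^2}.$$
(If $m=1$, the weak out-neighbors of $S$ add $O_P(1)$ initial vertices, which does not affect the limit.)

It remains to show that $B\cap O$ has $o_P(\eps^{-2})$ vertices outside $Z_0\cup T$. Suppose there is no closed side path, and let $v$ be such a vertex. It is the end of a side path from some $u\in T$ outside the trunk. Since $v\in B$, this extends to a side path through $v$ that ends at a vertex $v'\in Z\setminus T$. Some $s\in S$ is heard by $v'$ but not by $u$. So $v'$ is also the end of a side path from a vertex $u'\neq u$ of $T$. Stop this second path at the first vertex $w$ that it shares with the first path, and stop the first path once it has visited both $v$ and $w$.

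The result is a union of three segments in which the number of vertices outside $T$ is one less than the number of links. Summing over $u$, $u'$, the order of $v$ and $w$, and the three lengths, the expected number of such configurations is at most $C|T|^2/(n\eps^3)$. This is $o_P(\eps^{-2})$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:root} when $\delta=1$]
Here $\Psi=\Gain$, which by \eqref{eq:gainphi} is a smooth positive multiple of $\Phi(g)$ for $g=\binom{M-1}m$. By \eqref{eq:above} and Lemma~\ref{lem:trees}, $n^{1/3}(\lambda-1)$ is bounded along a root sequence. Pass to a subsequence along which it converges to some $\theta$.

\medskip
\textbf{Estimates in the Window}: The log-probability that the component of $i$ is a given graph has derivative in $\lambda$ equal to
\begin{equation}\label{eq:score}
\frac{M-1+\sigma-\rho\,(Mn-M(M+1)/2)}{\lambda(1-\rho)}=O\big(1+\sigma+n^{-1/3}M+M^2/n\big).
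\end{equation}
In particular, (R4) is unaffected by changing $\lambda$ by $o(n^{-1/3})$. We claim that for integers $j\geq1$ and $r\geq0$,
\begin{equation}\label{eq:moments}
n^{-(2j-1)/3}\,\E[M^j\sigma^r]\to\sum_{\ell\geq0}\ell^r\int_0^\infty x^{j+1}\Lambda_\ell^\theta(x)\,dx.
\end{equation}
Given (R4), we need only control the tails. Large values of $\sigma$ and of $n^{-2/3}M$ contribute little by \eqref{eq:surplus}, (R1) and (R2). Small values of $n^{-2/3}M$ contribute little when $(j,r)=(1,0)$, since then \eqref{eq:moments} is (R2). By \eqref{eq:surplus}, the same follows for all $(j,r)$.

So $\E g\sim f_k(\theta)n^{(2m-1)/3}/m!$. Also $\E\sigma^2=O(1)$ by \eqref{eq:surplus}. Combining these facts with \eqref{eq:score},
$$\frac d{d\lambda}\E g=O(n^{1/3}\,\E g),\qquad\frac d{d\lambda}\E\Big[g\,\frac{\sigma-1}M\Big]=O(n^{-1/3}\,\E g).$$
Therefore
\begin{equation}\label{eq:phiprime}
\frac d{d\lambda}\Phi(g)=-(1+o(1))\,\E g+(\eps+\rho)\frac d{d\lambda}\E g.
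\end{equation}

The size $M$ converges in distribution to the total size of a critical Poisson branching process, and $\P[\sigma>0]\to0$. So $\E\sigma\to0$ and $\E[1/M]\to\sum_{y\geq1}y^{y-2}e^{-y}/y!=1/2$. Writing $K=M-1$, we obtain
\begin{equation}\label{eq:phiK}
\Phi(K)\to-\theta f_2(\theta)-\tfrac12.
\end{equation}

\medskip
\textbf{Two Ideas}: If $k=2$ then $g=K$, so $\theta f_2(\theta)=-1/2$. By (R1) and (R2), $1/f_2$ is $1$-Lipschitz. So $2\theta+1/f_2(\theta)$ is strictly increasing, and the solution is unique. Since $(\eps+\rho)\chi\to1/2$, (R1) shows that \eqref{eq:phiprime} is at most $-(1/2-o(1))\chi<0$.

\medskip
\textbf{At Least Three Ideas}: If $m\geq2$, then $\Phi(g)=0$ and \eqref{eq:moments} give
$$\lambda-1=\rho+\frac{\E[g\,(\sigma-1)/M]}{\E g}=O(n^{-2/3}).$$
So $\theta=0$, and \eqref{eq:phiprime} is negative for $n$ large. Applying \eqref{eq:moments} again,
\begin{equation}\label{eq:J}
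n^{2/3}(\lambda-1)\to\frac{J_m}{f_k},\qquad\text{where }J_m=\sum_\ell(\ell-1)\int_0^\infty x^m\Lambda^0_\ell(x)\,dx.
\end{equation}
The derivative of $x^{m+1}\Lambda_\ell^0(x)$ is $\big(m+\frac32(\ell-1)-\frac12x^3\big)x^m\Lambda^0_\ell(x)$. Integrating and summing over $\ell$ gives
$$J_m=(f_{m+3}-2mf_m)/3.$$
This is the constant in case (iv). We determine its sign below.

\medskip
\textbf{Exactly Three Ideas}: Let $k=3$ and $t=n(\lambda-1)=O(n^{1/3})$. We compare $g=\binom K2$ with a function for which $\Phi$ is known exactly:
$$g_*=1-\Big(1-\frac K{n-1}\Big)(1-\rho)^{-K}.$$
Fix a vertex $v\neq i$ and a set $A\not\ni v$. The probability that the component of $i$ has vertex set $A$ is $(1-z)(1-\rho)^{|A|-1}$ times the same probability in the graph without $v$. Summing over $A$ gives $\E_z[\one_{v\text{ not in the component}}\,(1-\rho)^{-K}]=1-z$. Averaging over $v$ gives $\E_z[g_*]=z$. (For $z=\rho$ this is a case of Proposition 1.1 of \citealp{rath}.) By Lemma~\ref{lem:identity}, $\Phi(g_*)=\rho\eps/2$, and so
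$$(n-1)^2\,\Phi(g_*)=-(1+o(1))\,t/2.$$

Define $\varphi$ by $1+\varphi=-(n-1)\log(1-\rho)$, so that $(n-1)\varphi=t-\frac12+o(1)$. With $x=K/(n-1)\in[0,1]$,
$$g_*=1-(1-x)e^{(1+\varphi)x}=-\varphi x+\frac{1-\varphi^2}2x^2+\Big(\frac13+O(\varphi)\Big)x^3+O(x^4).$$
Hence, with $o(1)$ terms that do not depend on $K$,
$$(n-1)^2g_*=(1-\varphi^2)\binom K2+(1-t+o(1))K+\frac{1+o(1)}{3n}K^3+O\Big(\frac{K^4}{n^2}\Big).$$
Apply the linear map $\Phi$. The first term gives zero, and $\Phi(K)\to-1/2$ by \eqref{eq:phiK}. By \eqref{eq:moments}, $\Phi(K^3)/n=J_3+o(1+|t|)$, and the last term contributes $O(n^{-1/3})$. Thus
$$-\frac t2=-\frac{1-t}2+\frac{J_3}3+o(1+|t|).$$
So $t\to\frac12-\frac13J_3$. Since $f_3=2$, this limit is $(33-2f_6)/18$.

\medskip
\textbf{Signs}: A root sequence exists for $k=3$, so comparing the last limit with \eqref{eq:J} shows that $J_2=0$. Let $\Lambda=\sum_\ell\Lambda^0_\ell$ and $\bar\sigma=\sum_\ell\ell\Lambda_\ell^0/\Lambda$. The function $\bar\sigma(x)$ is the mean of the distribution proportional to $w_\ell x^{3\ell/2}$, so it is strictly increasing. Since $J_2=0$, it crosses one at some $x_0$. For $m\geq3$,
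$$J_m=\int_0^\infty(x^{m-2}-x_0^{m-2})(\bar\sigma(x)-1)\,x^2\Lambda(x)\,dx>0.$$
This gives the sign in case (iv).

For case (iii) we need $J_3>3/2$. Let
$$b_\ell=\int_0^\infty x^3\Lambda^0_\ell(x)\,dx=\frac{w_\ell}{3\sqrt{2\pi}}\,6^{(\ell+1)/2}\int_0^\infty y^{(\ell-1)/2}e^{-y}\,dy.$$
The constants $w_0,\dots,w_5$ are $1,\frac{\sqrt{2\pi}}4,\frac5{24},\frac{5\sqrt{2\pi}}{256},\frac{221}{24192},\frac{113\sqrt{2\pi}}{196608}$ (\citealp{wright}; see \citealp{janson}). So $b_0,\dots,b_5$ are $\frac1{\sqrt3},\frac12,\frac5{8\sqrt3},\frac{15}{64},\frac{221}{896\sqrt3},\frac{339}{4096}$. Since $\sum_\ell b_\ell=f_3=2$,
$$J_3=\sum_\ell(\ell-1)b_\ell\geq10-\sum_{\ell\leq5}(6-\ell)b_\ell>1.52.$$
This completes the proof when $\delta=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:root} when $\delta<1$]
We reveal the network in two stages. The first stage searches forward from $S$. It reveals all links leaving $S$, with their types, and all strong links leaving $O\setminus S$. Its outcome $\omega$ determines $O$, $Z$, $H$ and $\nu$. No strong link of $\cG$ leads out of $O$, so $\omega$ also determines $B\cap O$. The second stage searches backward from $B\cap O$ among the firms outside $O\cup\{i\}$, whose outgoing links are still unrevealed.

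Given $\omega$, the size $|B|$ therefore has the law of $Y$ in Lemma~\ref{lem:epidemic}, with $r=|B\cap O|$ and $n'=n-1-|O|$. If $n\eps^3\to\infty$, then $|O|=O_P(\eps^{-2})=o_P(\eps n)$ given $H$. So Lemmas~\ref{lem:epidemic} and~\ref{lem:trees} give
\begin{equation}\label{eq:Bmoments}
\E[|B|^j\mid\omega]\leq C(F/\eps^3)^j
\end{equation}
and, conditional on $H$,
\begin{equation}\label{eq:Blimit}
\frac{|B|}{n\eps}=(1+o_P(1))\Big(\sqrt{1+\frac{2W}{n\eps^4}}-1\Big),\qquad W=\eps^2|B\cap O|\overset d\to G^2.
\end{equation}

\medskip
\textbf{Location}: Let $\eta=1/(36k)$ and $\eps_0=n^{-1/3+\eta}$. By \eqref{eq:above}, a root sequence has $\eps\geq-\eps_0$ for $n$ large.

Suppose first that $\eps\geq\eps_0$, so that $\Gain\sim\kappa\eps\pi$. If $n\eps^4\to\infty$, then \eqref{eq:loss} and \eqref{eq:Bmoments} give $\Loss\leq C\pi/(n\eps^3)=o(\eps\pi)$, so $\Psi>0$. If $n\eps^4\to0$, then \eqref{eq:Blimit} gives
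\begin{equation}\label{eq:Blower}
\gamma\,\E[\one_H|B|]\geq\frac\pi{C\eps\sqrt n}.
\end{equation}
This is of larger order than $\eps\pi$, so $\Psi<0$.

Suppose next that $|\eps|\leq\eps_0$. The expectation $\E[\one_H|B|]$ is increasing in $\lambda$. So \eqref{eq:loss}, together with \eqref{eq:Blower} and Lemma~\ref{lem:trees}(i) at $\eps_0$, gives
$$n^m\,\Loss\geq\eps_0^{-2m}n^{-1/2}/C=n^{2m/3-1/2-2m\eta}/C.$$
On the other hand, $\chi\leq Cn^{1/3+2\eta}$ by (R2). By \eqref{eq:gain}, Lemma~\ref{lem:pivotal}(iii), \eqref{eq:g} and (R1),
$$n^m\,\Gain\leq C(\eps_0\chi^{2m-1}+\chi^{2m-2})\leq Cn^{2m/3-2/3+4m\eta}.$$
Since $6m\eta<1/6$, we again have $\Psi<0$ for $n$ large.

Along a root sequence, $n^{1/4}\eps$ therefore stays in a compact subset of $(0,\infty)$. In this range, $|\Delta|\leq C\gamma|B|(\one_{\nu\neq1}+\eps+\gamma|B|)$ and \eqref{eq:Bmoments} give
\begin{equation}\label{eq:Delta}
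\E[\Delta^2\mid\omega]^{1/2}\leq C\eps F^2(\one_{\nu\neq1}+\eps).
\end{equation}
So $\E[\one_H\Delta]=O(\eps^2\pi)$ by Lemma~\ref{lem:trees}(ii). Also $|B|/(n\eps)$ has bounded second moment given $H$, so we may take expectations in \eqref{eq:Blimit}. If $n^{1/4}\eps\to a'$, then
$$\frac\Psi{\eps\pi}\to\kappa-\beta\,\E\Big[\sqrt{1+2G^2/a'^4}-1\Big].$$
The right side increases strictly from $-\infty$ to $\kappa$ as $a'$ runs over $(0,\infty)$. Its zero is the solution $a$ of \eqref{eq:a}. This proves case (i).

\medskip
\textbf{The Derivative}: Let $\Psi(\lambda_1,\lambda_2)$ be the value of $\Psi$ when the first stage uses the parameter $\lambda_1$, while the second stage and the constants $\bar\lambda,\gamma,\xi$ use $\lambda_2$. Write $\lambda_j=1-a_jn^{-1/4}$, with $a_1$ and $a_2$ in a compact neighborhood of $a$ in $(0,\infty)$. In the bounds below, $\eps$ is of order $n^{-1/4}$. It suffices to show that along a root sequence
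$$\frac{\partial\Psi}{\partial\lambda_1}\leq-\frac\pi C\qquad\text{and}\qquad\frac{\partial\Psi}{\partial\lambda_2}\leq o(\pi).$$

Let $s_n=(2m-3)!!\,(\delta n)^{-m}n^{(m-1)/2}$, which is of order $\eps\pi$. Repeat the last computation, using Lemma~\ref{lem:trees} at $\lambda_1$ and Lemma~\ref{lem:epidemic} at $\lambda_2$. Uniformly in $a_1$ and $a_2$,
\begin{equation}\label{eq:two}
\frac{\Psi(\lambda_1,\lambda_2)}{s_n}\to a_1^{1-2m}\Big(a_2+(\kappa-1)a_1-\beta\,\E\Big[\sqrt{a_2^2+2G^2/a_1^2}-a_2\Big]\Big).
\end{equation}
The expression in parentheses vanishes at $(a,a)$ and has positive derivative in $a_1$. So the bound on $\partial\Psi/\partial\lambda_1$ follows if we may differentiate \eqref{eq:two} in $a_1$. For this it is enough that the second derivative of the left side in $a_1$ is bounded.

Let $L$ be the number of links found in the first stage, of which $L_S$ leave $S$. The probability $P_\omega$ of the outcome $\omega$ is a constant multiple of
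$$\lambda_1^L\Big(1-\frac{\lambda_1}{\delta n}\Big)^{m(n-1)-L_S}\Big(1-\frac{\lambda_1}n\Big)^{(|O|-m)(n-1)-(L-L_S)}.$$
So $(\log P_\omega)'=L/\lambda_1-|O|+O(1+L/n)$ and $(\log P_\omega)''=O(1+L)$. W.o.p.\ $S$ has at most $n^{0.2}$ weak out-neighbors, and then $|O|\leq n^{0.55}$ w.o.p.\ by Lemma~\ref{lem:epidemic}(i). The difference $L-(|O|-m)$ counts the revealed links that point to $i$ or to a firm already reached. While at most $n^{0.55}$ firms have been reached, at most $2n^{1.1}$ such pairs are tested, each with success probability $O(1/n)$. So the difference is at most $n^{0.2}$ w.o.p.

It follows that $|P_\omega''|\leq CF^2\eps^{-2}P_\omega$ w.o.p., and $|P_\omega''|/P_\omega$ is always bounded by a power of $n$. By \eqref{eq:Bmoments}, the integrand defining $\Psi$ has conditional mean at most $C\one_H(\one_{\nu\neq1}+\eps F)$ in absolute value, given $\omega$. So Lemma~\ref{lem:trees}(ii) gives $|\partial^2\Psi/\partial\lambda_1^2|\leq C\eps^{-2}s_n$, as required.

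For $\lambda_2$, write $\Psi=\E[\one_H(\nu-\bar\lambda)]-\gamma\,\E[\one_H|B|]-\E[\one_H\Delta]$. The first two terms, with their signs, are decreasing in $\lambda_2$. The last term depends on $\lambda_2$ in two ways. Through $\bar\lambda$, $\gamma$ and $\xi$, the derivative of $\Delta$ is $O(|B|/n)$, which contributes $O(\eps\pi)$. Through the law of the second stage, the contribution is $\E[\one_H\Delta\zeta]$, where $\zeta$ is the derivative of the log-probability of the second-stage search.

That search has $|B|$ steps. If step $j$ tests $n_j$ links and finds $Y_j$, then $\zeta=\sum_j(Y_j-n_j\rho)/(\lambda_2(1-\rho))$ with $\rho=\lambda_2/n$. This is a stopped martingale, so $\E[\zeta^2\mid\omega]\leq C\,\E[|B|\mid\omega]\leq CF/\eps^3$. By the Cauchy--Schwarz inequality, \eqref{eq:Delta} and Lemma~\ref{lem:trees}(ii),
$$|\E[\one_H\Delta\zeta]|\leq C\eps^{-1/2}\,\E[\one_HF^3(\one_{\nu\neq1}+\eps)]\leq C\eps^{1/2}\pi.$$
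So $\partial\Psi/\partial\lambda_2\leq o(\pi)$, which completes the proof.
\end{proof}

\subsection{Arbitrary Investment Equilibria}\label{app:arb}

Fix a root sequence $\lambda_n$ defined for all large $n$. Let $q_n=\sqrt{\lambda_n/(\delta n)}$, and let $V_n=\binom{n-1}mh$ at the symmetric profile with this openness. By Lemma~\ref{lem:linear}, $V_n\to\infty$. Part (b) of the theorem holds by Proposition~\ref{prop:root}, so it remains to prove part (a).

Take any sequence of investment equilibria, allowing the cost function to vary with $n$. It is regular by Lemma~\ref{lem:regular}, so each $q_i$ is interior and $\sum_Sp_Sh_{i,S}\psi_{i,S}=0$. The weights $p_Sh_{i,S}$ are positive. Hence
\begin{equation}\label{eq:both}
\min_S\psi_{i,S}\leq0\leq\max_S\psi_{i,S}\quad\text{for every }i.
\end{equation}

\textbf{Criticality}: Pass to a subsequence along which $\lambda$ converges, and let $Q=\sum_jq_j$. If $\lim\lambda\leq1$, then \eqref{eq:both} and Lemma~\ref{lem:linear}(i) give $\min_ix_i\geq1-o(1)$. So $\lambda\geq\delta Q^2/n\geq\frac1n\sum_ix_i\geq1-o(1)$. If $\lim\lambda\geq1$, then Lemma~\ref{lem:linear}(ii) gives $\max_ix_i\leq1+o(1)$. So $\lambda\leq\delta Q\max_iq_i\leq1+o(1)$. In both cases $\lambda\to1$.

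\medskip
\textbf{Symmetry of Openness}: Let $i$ and $j$ be firms with the largest and smallest openness. By \eqref{eq:both}, there are sets $S$ and $S'$ with $\psi_{i,S}\geq0\geq\psi_{j,S'}$. Some permutation that moves at most $2k$ firms takes $(i,S)$ to $(j,S')$. So $R_{j,S'}(\bq)=R_{i,S}(\bq')$, where $\bq'$ differs from $\bq$ in at most $2k$ coordinates, and by at most $q_i-q_j$ in each. All profiles on the segment from $\bq$ to $\bq'$ are regular and critical. By Lemma~\ref{lem:linear}(iii) and the mean value theorem,
$$|R_{i,S}(\bq)-R_{j,S'}(\bq)|\leq o(\sqrt n)\,(q_i-q_j).$$
On the other hand, $x_i-x_j=\delta(Q-q_i-q_j)(q_i-q_j)\geq\sqrt n\,(q_i-q_j)/C$. Therefore
$$0\leq\psi_{i,S}-\psi_{j,S'}\leq-\big(1/C-o(1)\big)\sqrt n\,(q_i-q_j),$$
and $q_i=q_j$ for $n$ large.

The branching parameters of the equilibria thus form a root sequence. By Proposition~\ref{prop:root}, the common openness is $q_n$ for $n$ large. Since the sequence of equilibria and cost functions was arbitrary, this holds beyond some $n_0$ that depends only on $k$ and $\delta$.

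\medskip
\textbf{Symmetry of Investment}: All the $h_{i,S}$ now have the same value $h$, so $c'(p_i)=h\sum_{S\not\ni i}p_S$. If $p_i>p_j$, the right side is strictly smaller for $i$ than for $j$. This contradicts the convexity of $c$. So all firms choose the same $p$, and $c'(p)=V_np^{k-1}$.

\medskip
\textbf{Existence}: Suppose all firms other than $i$ choose $(p,q_n)$ with $p>0$. Then $h_{i,S}$ does not depend on $S$, and firm $i$'s payoff is $p_ip^m\binom{n-1}mh-c(p_i)$. By Lemma~\ref{lem:regular}, for $n$ large any maximizer $q_i$ of $h$ lies in the interval where $1/4\leq(n-1)q_nq_i\leq2k/\delta$. This interval lies in $(0,1)$ and contains $q_n$. On it the profile is regular and critical, so Lemma~\ref{lem:linear}(iii) gives
$$\frac{\partial\psi}{\partial q_i}=-\delta(n-1)q_n+o(\sqrt n)<0.$$
Since $\psi=0$ at $q_i=q_n$, this is the unique maximizer, after increasing $n_0$ if needed. The payoff is then $p_ip^mV_n-c(p_i)$, which is concave in $p_i$. So the profile is an equilibrium whenever $c'(p)=V_np^{k-1}$.

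Finally, $c'(1/2)<V_n2^{1-k}$ for $n$ large, while $c'(p)\to\infty$ as $p\to1$. So there is a solution with $p>1/2$. This proves Theorem~\ref{thm:main}.\qed

\section{Remaining Proofs}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
With non-vanishing investment, $c'(p)=V_np^{k-1}\to\infty$, so $p\to1$. For each fixed $p'<1$ we have $p'p^mV_n-c(p')\leq U_i\leq V_n$. So $U_i\sim V_n$ and $c(p)=o(V_n)$. By Lemma~\ref{lem:linear}(i), $V_n\sim n^m\pi/(e\,m!)$.

If $\delta<1$, then $\pi$ is given by Lemma~\ref{lem:trees}(i) with $\eps\sim an^{-1/4}$. If $\delta=1$, then \eqref{eq:g} and \eqref{eq:moments} give $n^m\pi\sim f_k(\theta_k)n^{(2k-3)/3}$. This gives the payoffs. A set of $k$ ideas counts toward $D$ when all are discovered and one of the $k$ firms hears the others. So $p^k\pi\leq D\leq kp^k\pi$, which gives the discovery rates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:policy}]
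The new profile is critical. By Lemma~\ref{lem:linear}(i) and $c(p)=o(V_n)$, the ratio of payoffs is asymptotic to the ratio of the values of $\pi$. In (i), the new branching parameter is $1-(a-2\tau+o(1))n^{-1/4}$. Lemma~\ref{lem:trees}(i) gives the limit when $\tau<a/2$, and the remaining case follows because $\pi$ is increasing in $\lambda$. In (ii), the new branching parameter is $1+(\theta_k+2\tau+o(1))n^{-1/3}$. The limit follows from \eqref{eq:moments}, whose proof applies to any sequence in the window.
\end{proof}

\end{document}
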